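\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cM{\mathcal M}
\newcommand\cG{\mathcal G}
\newcommand\cD{\mathcal D}
\newcommand\bL{\mathbf L}
\newcommand\rme{\mathrm e}
\newcommand\rmi{\mathrm i}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Threshold of real integrability of the\\ charged three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider three points in a plane with arbitrary positive masses and potential
$-\sum\gamma_{ij}/|r_i-r_j|$, where at least two of the real constants $\gamma_{ij}$
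are non-zero. This system is known to be non-integrable with complex meromorphic first
integrals. We decide its integrability in the real phase space for all sign patterns except
those with exactly one attracting pair, and so for all Coulomb systems. The answer depends
only on $\sigma=\sum\sgn(\gamma_{ij})|\gamma_{ij}|^{1/2}$. The system is Liouville
integrable with real-analytic first integrals if and only if $\sigma<0$. For $\sigma>0$ it
does not have even one real-meromorphic first integral independent of the energy and the
angular momentum. For one attracting pair we obtain partial results.
\end{abstract}

\section{Introduction}

Let three points with positive masses $m_1,m_2,m_3$ and positions $r_1,r_2,r_3$ move in a
plane, with the Hamiltonian
\begin{equation}
H=\sum_{i=1}^3\frac{|p_i|^2}{2m_i}-U,\qquad
U=\sum_{i<j}\frac{\gamma_{ij}}{|r_i-r_j|},\qquad \gamma_{ij}=\gamma_{ji}\in\R .
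\end{equation}
A pair is \emph{attracting} if $\gamma_{ij}>0$ and \emph{repelling} if $\gamma_{ij}<0$.
Gravitation corresponds to $\gamma_{ij}=m_im_j$, and the Coulomb interaction of charges
$e_i$ to $\gamma_{ij}=-e_ie_j$. We work in the centre of mass frame and denote by $\cM$
the real phase space without collisions. It has dimension eight. The energy $H$ and the
angular momentum $C$ are first integrals, and Liouville integrability requires four
independent commuting ones. If at most one $\gamma_{ij}$ is non-zero, the system splits into
a two-body problem and a free particle. \emph{We assume throughout that at least two of the
$\gamma_{ij}$ are non-zero.}

Under this assumption \citet{PM25} showed that the system is not Liouville integrable with
complex meromorphic first integrals. For the gravitational problem, results of this type
are due to \citet{Ts01}, \citet{Co16} and \citet{MPC25}, among others. They concern the
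complexified system and leave room for first integrals which are analytic only on $\cM$.
The difference matters. Purely repelling Coulomb systems are smoothly integrable, with the
asymptotic momenta as integrals, see \citet{FO97} and \citet{FKM21}. The $n$-centre problem
at high energies can be smoothly but not analytically integrable \citep{KT05}. Obstructions
to real integrability of other systems were found by \citet{Zi97}, \citet{Au03} and, for
homogeneous potentials with two degrees of freedom, by \citet{Sh13}.

In this article we study the charged problem on $\cM$ itself. A function is called
\emph{real-meromorphic} if it is locally a quotient of real-analytic functions; complex
values are allowed. Put
\begin{equation}
\sigma=\sum_{i<j}\sgn(\gamma_{ij})\,|\gamma_{ij}|^{1/2}.
\end{equation}
The main result is as follows.

\begin{theorem}\label{thm:main}
Assume that the number of attracting pairs is not equal to one. Then the following holds
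for arbitrary positive masses.
\begin{enumerate}
\item If $\sigma>0$, then every real-meromorphic first integral on $\cM$ is functionally
dependent on $H$ and $C$.
\item If $\sigma=0$, then there are at most three functionally independent
real-meromorphic first integrals on $\cM$.
\item If $\sigma<0$, then there are real-analytic functions $F_1,F_2$ on $\cM$ such that
$H,C,F_1,F_2$ are functionally independent and commute. Moreover, there are seven
functionally independent real-analytic first integrals on $\cM$.
\end{enumerate}
In particular, the system is Liouville integrable with real-analytic, or with
real-meromorphic, first integrals if and only if $\sigma<0$.
\end{theorem}

Three non-zero charges form either no attracting pair or two of them, so the Coulomb
problem is covered completely.

\begin{corollary}\label{cor:coulomb}
The planar Coulomb problem with non-zero charges is Liouville integrable with real-analytic
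first integrals if and only if all charges have the same sign, or, after renumbering,
$e_1e_2<0$, $e_1e_3<0$ and
\[
|e_1|^{-1/2}>|e_2|^{-1/2}+|e_3|^{-1/2}.
\]
\end{corollary}

Thus a planar two-electron atom is real-analytically integrable exactly when its nuclear
charge is smaller than $1/4$. The planar classical models of $\mathrm{He}$, $\mathrm H^-$
and $\mathrm H_2^+$ with moving nuclei have no additional real-meromorphic first integral.

Theorem~\ref{thm:main} also contains the theorem of \citet{PM25}, for all signs and in a
stronger form. As there, complex meromorphic means meromorphic in positions, momenta and
mutual distances, see \citet{Co13}.

\begin{corollary}\label{cor:complex}
For arbitrary signs of the $\gamma_{ij}$, every complex meromorphic first integral is
functionally dependent on $H$ and $C$.
\end{corollary}

For the remaining sign patterns our result is not complete.

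\begin{theorem}\label{thm:one}
Assume that exactly one pair is attracting.
\begin{enumerate}
\item[(a)] If $\sum_{i<j}\sgn(\gamma_{ij})|\gamma_{ij}|^{2/3}\le0$, then the conclusion
of item 3 of Theorem~\ref{thm:main} holds for all masses.
\item[(b)] Let the other two pairs be repelling. If $\sigma=0$, then the conclusion of
item 2 holds for all masses. If $\sigma>0$, then the conclusion of item 1 holds for
almost all masses.
\end{enumerate}
\end{theorem}

The threshold has a mechanical meaning. When both signs occur and no $\gamma_{ij}$
vanishes, $\sigma=0$ is the condition for a static equilibrium found by \citet{HZ26}.

To prove non-integrability we use the variational equations along homographic solutions,
studied in the complex domain by \citet{MPC25}. The use of lowest order terms of first
integrals goes back to \citet{Zi82}, and the idea of using the part of the monodromy which
is accessible from the real domain to \citet{Zi97}. Here we reach the whole monodromy by
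analytic continuation in the parameters of the Kepler orbit around the rectilinear parabolic
one. To prove integrability we construct an escape function of the virial type familiar from
scattering theory. Its zero set is a global section of the regularized flow, and we
transport an integrable system on $T^*S^3$ from this section.

\section{Non-integrability criterion}

Consider an analytic system on a connected open set $\cM\subset\R^4\times\R^4$ of the form
\begin{equation}\label{eq:sys}
\dot n=a(n)+O(|w|^2),\qquad \dot w=A(n)w+O(|w|^2),
\end{equation}
and assume that the invariant manifold $N=\cM\cap\{w=0\}$ is connected. Dropping the error
terms gives the normal variational equations. Let $\cD$ be the derivative along them.

By a \emph{semi-invariant} we mean a non-zero polynomial $P(n,w)$, homogeneous of positive
degree in $w$, whose coefficients are real-meromorphic on the whole of $N$, and which
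satisfies $\cD P=\kappa P$ with $\kappa$ real-meromorphic on $N$. The ring of analytic germs
is factorial. Hence, near any point of $N$, we can multiply $P$ by a meromorphic function
so that its coefficients become analytic and coprime. The corresponding $\kappa$ is then
analytic. Two such \emph{local representatives} differ by a nowhere vanishing factor. It
follows that the set where all coefficients of a local representative vanish is invariant.
It also follows that the period map of the normal variational equations along a closed
orbit in $N$ carries a local representative to a multiple of itself.

\begin{lemma}\label{lem:crit}
Assume that there is no semi-invariant. Then every real-meromorphic first integral $F$
of~\eqref{eq:sys} is analytic at the points of a dense open subset of $N$, and
$\partial F/\partial w=0$ there. Functionally independent real-meromorphic first integrals
have functionally independent restrictions to $N$.
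\end{lemma}

\begin{proof}
Near a point of $N$ write $F=F'/F''$ with coprime germs. Since $\dot F=0$, the germ $F''$
divides its time derivative. Suppose that $F''$ vanishes on $N$ to order $m\ge1$.
Denominators at neighbouring points differ by units and $N$ is connected. So the order is
$m$ everywhere, and the terms of degree $m$ in $w$ of the local denominators are proportional
on overlaps. Each of them satisfies an equation $\cD P=\kappa P$. Dividing them by one fixed
non-zero coefficient we get a semi-invariant, a contradiction. Thus $F$ is analytic at
generic points of $N$, and its Taylor coefficients in $w$ are real-meromorphic on $N$.
By~\eqref{eq:sys} the linear term is annihilated by $\cD$, so it vanishes.

Let $F_1,\dots,F_{k+1}$, $k\geq0$, be independent first integrals. Suppose that the
restrictions of the first $k$ of them are independent and the restrictions of all of them
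are not. Near a generic point of $N$ there is an analytic function $f$ such that
$E=F_{k+1}-f(F_1,\dots,F_k)$ vanishes on $N$. This is a non-zero local first integral. So
$E=P+O(|w|^{m+1})$, where $P\neq0$ has degree $m\ge1$ and $\cD P=0$. It remains to extend
$P$ to $N$. Number the coordinates so that the first of the Jacobians
\[
\Delta=\frac{\partial(F_1,\dots,F_k)}{\partial(n_1,\dots,n_k)},\qquad
\Delta_i=\frac{\partial(F_1,\dots,F_k,F_{k+1})}{\partial(n_1,\dots,n_k,w_i)}
\]
does not vanish identically on $N$. In $\Delta_i$ we may replace $F_{k+1}$ by $E$. This gives
$\Delta_i=\Delta\,\partial P/\partial w_i+O(|w|^m)$, and hence
\[
\Delta^{-1}\sum_i w_i\Delta_i=mP+O(|w|^{m+1}).
\]
The Taylor coefficients of the left-hand side are real-meromorphic on all of $N$. So $P$
extends to a semi-invariant, a contradiction.
\end{proof}

\section{Central configurations and integrability conditions}

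We identify the plane with $\C$. The configuration space is
$Q=\{q=(r_1,r_2,r_3):\sum m_ir_i=0\}$, with the scalar product
$\ip q{q'}=\operatorname{Re}\sum m_ir_i\bar r_i'$ and the norm $\|\cdot\|$. The equations of
motion are $\ddot q=\nabla U$. Configurations with real $r_i$ form a Euclidean plane $Q_\R$.
A \emph{collinear central configuration} is a collision-free critical point $d$ of $U$ on
the unit circle of $Q_\R$; see \citet{PSSY96} for their classification. Define a symmetric
operator $\bL$ on $Q_\R$ by
\begin{equation}\label{eq:L}
\ip{\bL q}{q}=\sum_{i<j}\frac{\gamma_{ij}}{|d_i-d_j|^3}(r_i-r_j)^2 .
\end{equation}
As $\nabla U(d)=-\bL d$, we have $\bL d=\mu d$ with $\mu=U(d)$. A unit vector $d'\in Q_\R$
orthogonal to $d$ satisfies $\bL d'=\Lambda d'$ for some $\Lambda\in\R$. The three squares
$(r_i-r_j)^2$ form a basis of the quadratic forms on $Q_\R$. Hence $\bL\ne0$, and $\mu=0$
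implies $\Lambda\neq0$. For $\mu\neq0$ we put $\lambda=\Lambda/\mu$.

\begin{theorem}\label{thm:cc}
Let $d$ be a collinear central configuration. If $\mu>0$ and $(1+2\lambda)(1-\lambda)<0$,
then every real-meromorphic first integral is functionally dependent on $H$ and $C$. If
$\mu=0$, then there are at most three independent real-meromorphic first integrals.
\end{theorem}

The rest of this section is devoted to the proof. Write $q=zd+Zd'$ with $z,Z\in\C$, and put
$Z/z=x+\rmi y$. The kinetic energy is $(|\dot z|^2+|\dot Z|^2)/2$. For real $t$ we have
$|1+tZ/z|^{-1}=1-tx+t^2(x^2-y^2/2)+\cdots$. Using this with
$t=(d_i'-d_j')/(d_i-d_j)$ we obtain
\begin{equation}\label{eq:exp}
U=\frac1{|z|}\Bigl[\mu+\Lambda\Bigl(x^2-\frac{y^2}2\Bigr)+O\bigl(|Z/z|^3\bigr)\Bigr].
\end{equation}
So the system has the form~\eqref{eq:sys} with $n=(z,\dot z)$ and $w=(Z,\dot Z)$. On $N$ it
is the Kepler problem $\ddot z=-\mu z/|z|^3$, and the normal variational equations are
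\begin{equation}\label{eq:nve}
\ddot Z=\frac{\Lambda z}{|z|^3}\,(2x-\rmi y)
=\frac{\Lambda}{2|z|^3}\Bigl(Z+3\,\frac{z}{\bar z}\,\bar Z\Bigr).
\end{equation}

Let $\mu>0$. Along an ellipse with $C>0$, eccentricity $e$ and true anomaly $\theta$ we have
$\dot\theta=C/|z|^2$ and $\mu|z|=C^2/(1+e\cos\theta)$. For $u=(x,y)^T$,
equation~\eqref{eq:nve} takes the classical form
\begin{equation}\label{eq:u}
u''+2Ju'=\frac{Du}{1+e\cos\theta},\qquad
J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\quad
D=\begin{bmatrix}1+2\lambda&0\\0&1-\lambda\end{bmatrix},
\end{equation}
where the prime denotes $d/d\theta$. In the variable $\zeta=\rme^{\rmi\theta}$, the vector
$Y=(u,u')$ satisfies the Fuchsian system
\begin{equation}\label{eq:fuchs}
\rmi\zeta\frac{dY}{d\zeta}=
\left(\begin{bmatrix}0&I\\0&-2J\end{bmatrix}
+\frac{2\zeta}{e+2\zeta+e\zeta^2}\begin{bmatrix}0&0\\D&0\end{bmatrix}\right)Y .
\end{equation}
For $0<e<1$ it has four singular points. At $0$ and $\infty$ the residues have the
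eigenvalues $0,0,2,-2$. At the two roots of $e+2\zeta+e\zeta^2$ the residues are nilpotent.
Therefore \emph{all four local monodromies are unipotent}. The monodromy is symplectic,
because~\eqref{eq:nve} is Hamiltonian. Let $\cG(e)\subset\mathrm{Sp}(4,\C)$ be the Zariski
closure of the monodromy group.

\begin{lemma}\label{lem:group}
Assume that $(1+2\lambda)(1-\lambda)<0$.
\begin{enumerate}
\item[(a)] Let $m\ge1$. For $e$ outside a closed discrete subset of $(0,1)$, the group
$\cG(e)$ coincides with its commutator subgroup and preserves no line in the space of
homogeneous polynomials of degree $m$.
\item[(b)] The characteristic polynomial of the period map of~\eqref{eq:u} is not constant
on any interval of values of $e\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e=0$ the characteristic exponents $s$ of~\eqref{eq:u} satisfy
\[
s^4+(2-\lambda)s^2+(1+2\lambda)(1-\lambda)=0 .
\]
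Two of them are real and non-zero, and two are imaginary. So for small $e\geq0$ the period
map has eigenvalues $\rho_1^{\pm1}$, $\rho_2^{\pm1}$ with
\begin{equation}\label{eq:mult}
\rho_1>1,\qquad \bigl|\log|\rho_2|\bigr|<\tfrac13\log\rho_1 .
\end{equation}

(a) We show first that $\cG(e)$ fixes no non-zero vector. Such a vector gives a rational
solution of~\eqref{eq:fuchs}. By the values of the exponents, $u$ is then a trigonometric
polynomial of degree at most two. The function
$v=u/(1+e\cos\theta)=D^{-1}(u''+2Ju')$ is a trigonometric polynomial with zero mean, and
its degree is at most one. Thus $v=v_+\rme^{\rmi\theta}+v_-\rme^{-\rmi\theta}$. The second
harmonics in~\eqref{eq:u} give $\pm\rmi Jv_\pm=v_\pm$. The first harmonics then give
$Dv_\pm=(-1\pm2\rmi J)v_\pm=v_\pm$. As $\lambda\ne0$, we get $v=0$.

The group $\cG(e)$ is topologically generated by unipotent elements. So it is connected,
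and it acts with determinant one on each invariant subspace. Hence it has no invariant line
and, by symplectic duality, no invariant hyperplane.

Let $e>0$ be small. Suppose that there is an invariant plane. By~\eqref{eq:mult} it is the
spectral subspace of the period map for $\rho_1^{\pm1}$ or for $\rho_2^{\pm1}$. These two
planes are symplectic complements of each other, so both are invariant. On each of them
$\cG(e)$ acts as $\mathrm{SL}_2$, because proper connected subgroups of $\mathrm{SL}_2$ have
an invariant line. The two representations are not isomorphic, by~\eqref{eq:mult}.
Goursat's lemma for Lie algebras gives $\cG(e)=\mathrm{SL}_2\times\mathrm{SL}_2$. If there
is no invariant plane, then $\cG(e)$ is irreducible. A connected irreducible subgroup of
$\mathrm{Sp}(4,\C)$ is the whole group or the third symmetric power of $\mathrm{SL}_2$, and
\eqref{eq:mult} excludes the latter. In both cases $\cG(e)$ is semisimple and has a dense
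orbit in $\C^4$, so it has no invariant polynomial of positive degree.

The Lie algebra $\mathfrak g$ of $\cG(e)$ is generated by the logarithms of the local
monodromies \citep[\S7]{Bo91}, which depend analytically on $e\in(0,1)$. The dimensions of
$\mathfrak g$ and $[\mathfrak g,\mathfrak g]$, and the codimension of the space of invariants
of degree $m$, are ranks of matrices analytic in $e$. So they are constant outside a closed
discrete set, and there they have the same values as for generic small $e$. Finally, an
invariant line is fixed pointwise by the unipotent generators. This proves (a).

(b) The period map is holomorphic in $e$ outside the real rays $|e|\ge1$. If its
characteristic polynomial were constant on an interval, it would be constant in this whole
domain. Take $e=\rmi b$ with $b>0$. The zeros of $1+e\cos\theta$ are $\pi/2-\rmi b'$ and
$3\pi/2+\rmi b'$ modulo $2\pi$, where $\sinh b'=1/b$. So the real period can be deformed
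into the contour $t+\rmi\sin t$, $0\le t\le2\pi$, on which $\cos\theta\neq0$. On this contour
the right-hand side of~\eqref{eq:u} tends uniformly to zero as $b\to\infty$. Hence the period
map tends to that of $u''+2Ju'=0$, which is the identity. This contradicts $\rho_1>1$ at
$e=0$.
\end{proof}

The next lemma passes from the real phase space to the complex monodromy.

\begin{lemma}\label{lem:pos}
If $\mu>0$ and $(1+2\lambda)(1-\lambda)<0$, then~\eqref{eq:nve} has no semi-invariant.
\end{lemma}

\begin{proof}
We parametrize the Kepler orbits by
\begin{equation}\label{eq:par}
z=\rme^{\rmi\omega}\frac{(c+\rmi s)^2}{1+ks^2},\qquad
\frac{dt}{ds}=\sqrt{\frac{2(1+kc^2)}{\mu}}\;\frac{c^2+s^2}{(1+ks^2)^2}.
\end{equation}
For small $c,k>0$ this is the ellipse with pericentre distance $c^2$, apocentre distance
$1/k$ and $s=c\tan(\theta/2)$. It has
\[
e=\frac{1-kc^2}{1+kc^2},\qquad H=-\frac{\mu k}{1+kc^2},\qquad
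C=c\sqrt{\frac{2\mu}{1+kc^2}} .
\]
By analyticity, \eqref{eq:par} solves the Kepler problem for all small real $c,k$ and $s$
close to $1$. The differentials of $H$, $C$, $|z|$ and $\arg z$ show that $(s,c,k,\omega)$
are analytic coordinates on $N$ near $(1,0,0,0)$, a point of a rectilinear parabolic orbit.

Let $P$ be a local representative near this point of a semi-invariant of degree $m$. It
does not vanish identically on the transversal $s=1$. Fix $\omega$ for which its restriction
to $s=1$ is non-zero; after a rotation $\omega=0$. We get a polynomial $P(c,k)\not\equiv0$ in
$w$ whose coefficients are \emph{holomorphic in a complex bidisc} centred at $c=k=0$.

With $s$ as the independent variable, the complexified system~\eqref{eq:nve} has
coefficients rational in $s$ and holomorphic in $(c,k)$. For $ck\ne0$ its singular points
are $\pm\rmi c$ and $\pm\rmi/\sqrt k$; the point $s=\infty$ is regular. We shrink the bidisc
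so that the first two points lie in $|s|<1/2$ and the other two in $|s|>2$. For $c,k>0$ this
system is rationally equivalent to~\eqref{eq:fuchs}, with $\zeta=(c+\rmi s)/(c-\rmi s)$.

Let $u_+$ and $u_-$ be the upper and lower halves of the unit circle, oriented
counterclockwise. Let $p$ be the real path from $1$ to $-1$ through $\infty$, and $p'$ the
segment from $-1$ to $1$. We read products of paths from left to right. For $c,k>0$ the loops
\[
\delta=u_+u_-,\qquad \alpha=u_+p^{-1},\qquad \beta=u_-^{-1}p'
\]
generate the fundamental group with base point $1$, and $\alpha$ encircles only the point
$\rmi/\sqrt k$. The real period is the loop $pp'$. Its monodromy $M(c,k)$ satisfies
\begin{equation}\label{eq:wedge}
\bigl(M(c,k)\cdot P(c,k)\bigr)\wedge P(c,k)=0
\end{equation}
for small $c,k>0$, where the exterior product is taken in the space of polynomials of
degree $m$.

We continue this identity analytically along the closed path
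$(c\,\rme^{\rmi\pi lt},k\,\rme^{-2\pi\rmi jt})$, $0\le t\le1$, with $j\in\Z$ and $l\in2\Z$.
The polynomial $P$ returns to its initial value. The singular points are followed by an
isotopy which rotates the disc $|s|\le1/2$ by $\pi lt$ and the disc $|s|\ge2$ by $\pi jt$,
fixes the unit circle, and twists the two annuli in between. Let $\Gamma_{j,l}$ be the image
of $pp'$ at $t=1$. Then~\eqref{eq:wedge} holds with the monodromy of each $\Gamma_{j,l}$ in
place of $M$. The twist with $j=1$ carries $p$ to $u_+p^{-1}u_-^{-1}$, and the twist with
$j=2$ carries it to $u_+u_-\,p\,u_+^{-1}u_-^{-1}$. The twist with $j=l=2$ pushes the base
point once around the unit circle. Hence
\begin{equation}\label{eq:loops}
\Gamma_{1,0}=\alpha\beta,\qquad \Gamma_{2,0}=\delta\alpha^{-1}\beta,\qquad
\Gamma_{j+2,l+2}=\delta\,\Gamma_{j,l}\,\delta^{-1}.
\end{equation}

Fix $c,k>0$ such that $P(c,k)\ne0$ and $e$ is as in Lemma~\ref{lem:group}(a). We identify
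loops with their monodromies. Let $\cG_0$ be the Zariski closure of the group generated by
all $\Gamma_{j,l}$. It preserves the line $\C P(c,k)$, and by~\eqref{eq:loops} it is
normalized by $\delta$. The closed group generated by $\cG_0$ and $\delta$ contains
$\Gamma_{1,0}\Gamma_{2,0}^{-1}\delta=\alpha^2$. Since $\alpha$ is unipotent, this group
contains $\alpha$, then also $\beta$, and so it equals $\cG(e)$. Thus $\cG_0$ is normal in
$\cG(e)$, and the quotient has a dense cyclic subgroup and is Abelian. By
Lemma~\ref{lem:group}(a) we get $\cG_0=\cG(e)$. But by the same lemma $\cG(e)$ does not
preserve $\C P(c,k)$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $\mu=0$, then~\eqref{eq:nve} has no semi-invariant.
\end{lemma}

\begin{proof}
Now the motion on $N$ is free. Near the equilibrium $z=1$, $\dot z=0$ we use the coordinates
$r=|z|$, $v=\dot r$, $\omega=\arg z$ and $C$. Let $P$ be a local representative of a
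semi-invariant. It does not vanish identically on the hypersurface $C=0$, on which $\omega$
is a first integral. After a rotation we may assume that its restriction to $C=\omega=0$ is
non-zero. On this set, with $Z=\xi+\rmi\eta$, we have
\[
\dot r=v,\quad\dot v=0,\qquad \ddot\xi=b_1\xi/r^3,\quad \ddot\eta=b_2\eta/r^3,\qquad
b_1=2\Lambda,\quad b_2=-\Lambda .
\]
The coefficients of $P$ and the cofactor $\kappa$ are holomorphic near $(r,v)=(1,0)$.
Replacing $P$ by one of its components, we may assume that it is homogeneous in
$(\xi,\dot\xi)$ and in $(\eta,\dot\eta)$ separately.

For $b\neq0$ and $c_0=\pm\sqrt b$, the Riccati equation $v\,\partial_rf+f^2=b/r^3$ has a
formal solution $f^\pm=r^{-3/2}\sum_{n\ge0}c_n\tau^n$, where $\tau=v\sqrt r$ and $c_1=3/4$.
This series diverges. Indeed, put
\[
g(\tau)=\exp\sum_{n\ge2}\frac{2c_n\tau^{n-1}}{n-1}=\sum_{n\ge0}g_n\tau^n .
\]
Then $\rme^{-2c_0/\tau}\tau^{3/2}g(\tau)$ formally solves $v^2\partial_r^2\xi=b\xi/r^3$, which
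gives
\[
g_0=1,\qquad g_{n+1}=-\frac{(2n+3)(2n-1)}{16c_0(n+1)}\,g_n .
\]
So $g$ diverges, and therefore $f^\pm$ diverges too.

Let $f_j^\pm$ correspond to $b=b_j$. The linear forms $\ell_1^\pm=\dot\xi-f_1^\pm\xi$ and
$\ell_2^\pm=\dot\eta-f_2^\pm\eta$ satisfy $\cD\ell_j^\pm=-f_j^\pm\ell_j^\pm$. They form a
basis over the ring of formal series in $v$ with coefficients holomorphic near $r=1$. Expand
$P$ in monomials in these forms. If the monomial with exponents $n_j^\pm$ occurs, then the
lowest order in $v$ of its coefficient in $\cD P=\kappa P$ gives
\[
\kappa(r,0)=-r^{-3/2}\bigl[(n_1^+-n_1^-)\sqrt{b_1}+(n_2^+-n_2^-)\sqrt{b_2}\,\bigr].
\]
The ratio $\sqrt{b_1}/\sqrt{b_2}$ is not real, and the sums $n_j^++n_j^-$ are fixed. So only
one monomial occurs, and $P$ is divisible by one of the forms $\ell_j^\pm$. For a fixed
generic $r$, the series $f_j^\pm$ is then a root of a non-zero polynomial whose coefficients
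are convergent series in $v$. A formal power series algebraic over the convergent ones is
convergent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
By Lemmas~\ref{lem:crit}, \ref{lem:pos} and~\ref{lem:zero}, independent first integrals
restrict to independent first integrals of a non-zero vector field on the four-dimensional
manifold $N$. So there are at most three of them.

Let $\mu>0$, and suppose that $H,C,F$ are independent. Their restrictions to $N$ are
independent and $N$ has two degrees of freedom, so $\{F,C\}$ does not vanish identically on
$N$. Choose a point of an ellipse with $0<e<1$ and $C>0$ at which $F$ is analytic and
$\{F,C\}\ne0$. Being a first integral, $F$ is analytic near the whole ellipse. Its
Hamiltonian vector field is tangent to $N$, because $\partial F/\partial w=0$ on $N$. The
local flow of this field preserves $H$ and commutes with the flow of $H$. So it carries the
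ellipse to ellipses with the same period and with conjugate period maps of~\eqref{eq:nve}.
It changes $C$, and hence it changes $e^2=1+2HC^2/\mu^2$. This contradicts
Lemma~\ref{lem:group}(b).
\end{proof}

\section{Integrability criterion}

We regard $U$ as a continuous function from $Q\setminus\{0\}$ to $[-\infty,+\infty]$. For an
attracting pair $\nu=\{i,j\}$, let $R_\nu$ be the orthogonal projection of $q$ on the complex
line $r_i=r_j$, and let $S_\nu=q-R_\nu$. Let $U_\nu$ be $U$ without the term of the pair
$\nu$. If $k$ is the third body and $\mathcal F_k$ is the force acting on it, then
\begin{equation}\label{eq:force}
\ip{R_\nu}{\nabla U}=\ip{R_\nu}{\nabla U_\nu}
=\Bigl(r_k-\frac{m_ir_i+m_jr_j}{m_i+m_j}\Bigr)\cdot\mathcal F_k ,
\end{equation}
where the dot is the scalar product in the plane.

\begin{theorem}\label{thm:esc}
Assume that at most two pairs are attracting and that the following condition holds.
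\begin{enumerate}
\item[(E)] The set $\{U\ge0\}$ is a disjoint union of cones $K_\nu$, closed in
$Q\setminus\{0\}$, one for each attracting pair $\nu$. The cone $K_\nu$ contains the
collision line of $\nu$, and $\ip{R_\nu}{\nabla U_\nu}>0$ on $K_\nu$.
\end{enumerate}
Then the conclusion of item 3 of Theorem~\ref{thm:main} holds.
\end{theorem}

By homogeneity and compactness we can enlarge the $K_\nu$ to disjoint, closed, rotation
invariant cones $K_\nu'$ which contain $K_\nu$ in their interiors and on which
\begin{equation}\label{eq:in}
\ip{R_\nu}{\nabla U_\nu}\ge\frac{\kappa}{\|R_\nu\|},\qquad
\|S_\nu\|\le L\|R_\nu\|,\qquad \|\nabla U_\nu\|\le\frac{L}{\|R_\nu\|^2},
\end{equation}
with constants $\kappa>0$ and $L\ge1$. Choose smooth functions
$\chi_\nu\colon Q\setminus\{0\}\to[0,1]$, invariant under rotations and dilations, supported
in the interior of $K_\nu'$ and equal to $1$ near $K_\nu$. Decreasing $\kappa$ we have
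\begin{equation}\label{eq:out}
U\le-\kappa/\|q\|\qquad\text{wherever no $\chi_\nu$ equals $1$.}
\end{equation}
We drop the index $\nu$ when only one cone is involved. The kinetic energy is denoted by
$T$, so that $T=U+h$ on the level $H=h$.

We regularize the attracting collisions by the Levi-Civita transformation, as in
\citet{AZ74}. Choose complex linear coordinates $y_1,y_2$ on $Q$ which include $r_i-r_j$ for
every attracting pair; we call these coordinates attracting. Put $y_j=\hat y_j^2$ for an
attracting coordinate and $y_j=\hat y_j$ otherwise. Let $\hat Q=\C^2\setminus\{0\}$ be the
space of the $\hat y$, let $\hat p$ be the conjugate momenta, and let $g$ be the product of
$|y_j|$ over the attracting coordinates. The function $g(H-h)$ is analytic on
$T^*\hat Q\times\R$ outside the repelling collisions. Its zero set $\hat\cM$ is an analytic
manifold, on which it generates the regularized flow with the time $d\tau=dt/g$. This flow
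crosses the collision set with $d\hat y_j/d\tau\ne0$, and $gT$ extends continuously and
positively to this set. Over $\cM$ the projection of $\hat\cM$ is a finite covering. Its deck
transformations change the signs of $(\hat y_j,\hat p_j)$ for attracting $j$.

\begin{lemma}\label{lem:complete}
Every regularized solution is defined for all $t\in\R$.
\end{lemma}

\begin{proof}
Consider a solution of energy $h$ on a bounded interval $[0,t_1)$, with no collision at
$t=0$. If $q$ is outside the interiors of the $K_\nu'$, then~\eqref{eq:out} gives $h>0$,
$T\le h$ and $\|q\|\ge\kappa/h$.

A stay in $K_\nu'$ begins at $t=0$ or at a point of the kind just described. So at its
beginning $\|\dot R\|$ and $1/\|R\|$ are bounded by a constant independent of the stay.
By~\eqref{eq:in}, $\rho=\|R\|$ satisfies $\ddot\rho\ge\kappa/\rho^2$. Thus $\rho$ is convex,
and $\dot\rho^2/2+\kappa/\rho$ does not increase while $\rho$ decreases. Hence $\rho$ has a
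positive lower bound independent of the stay. By~\eqref{eq:in} again, $\ddot R$ is bounded,
and so is $\dot R$. The energy integral gives $\|\dot S\|^2=O(1+1/\|S\|)$, so
$\ip S{\dot S}/\|q\|$ is bounded too.

It follows that $1/\|q\|$, $d\|q\|/dt$ and $\|q\|$ are bounded on $[0,t_1)$. The inequality
$U\ge-h$ keeps $q$ away from the repelling collisions. Near an attracting collision
$\hat p=O(\|S\|^{1/2}\|\dot q\|+\|\dot R\|)$ is bounded. So the solution stays in a compact
subset of $\hat\cM$. In such a set collisions are crossed transversally, so a bounded
interval of $t$ corresponds to a bounded interval of $\tau$. Hence the solution extends
beyond $t_1$. Negative times are treated in the same way.
\end{proof}

\begin{lemma}\label{lem:field}
There is a rotation equivariant real-analytic vector field $X(q,h)$ on $Q\setminus\{0\}$,
analytic also in $h\in\R$, with the following properties. It satisfies $\ip Xq>0$ and lifts to
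an analytic field $\hat X$ on $\hat Q$. The function $G=\ip{X(q,H)}{\dot q}=\hat p(\hat X)$
satisfies $dG/d\tau>0$ on $\hat\cM$, and it takes all real values on each orbit.
\end{lemma}

\begin{proof}
We first construct a smooth field. Let $Y=\sum\chi_\nu R_\nu$. It is homogeneous of degree
one, so after increasing $L$ its derivative is bounded by $L$. Put $\delta=1/(8L)$. Choose a
smooth function $\varepsilon\colon\R\to(0,1]$, equal to $1$ on $(-\infty,0]$, such that
\begin{equation}\label{eq:eps}
2L|u\varepsilon'(u)|\le\sqrt{\delta\varepsilon(u)},\qquad u\varepsilon(u)\le\delta\kappa/2 .
\end{equation}
For $u>0$ one can take $\varepsilon=\varphi(\log ku)^2$ with $k$ large. Here
$\varphi\colon\R\to(0,1]$ is smooth, equals $1$ on $(-\infty,0]$, satisfies
$|\varphi'|\le\sqrt\delta/(4L)$, and is proportional to $\rme^{-s}$ for large $s$. Define
\[
X_0=q+\sum_\nu\chi_\nu\bigl[\delta R_\nu-(1-\varepsilon_\nu)S_\nu\bigr],\qquad
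\varepsilon_\nu=\varepsilon(-h\|R_\nu\|),\qquad G_0=\ip{X_0}{\dot q}.
\]
Clearly $\ip{X_0}q>0$.

Let $h\ge0$. Then $X_0=q+\delta Y$. The derivative of $\ip q{\dot q}$ is $2T-U=T+h$, which is
at least $T$ and at least $-U$. Put $U_-=\max(-U,0)$. From~\eqref{eq:in} and~\eqref{eq:out}
we get
\begin{equation}\label{eq:G1}
\dot G_0\ge\frac{T+U_-}2-2\delta LT+\delta\sum_\nu\frac{\kappa\chi_\nu}{\|R_\nu\|}
\ge\frac T4+\frac{\delta\kappa}{\|q\|}.
\end{equation}

Let $h<0$. Then the solution stays in one cone $K_\nu$, where $X_0=(1+\delta)R+\varepsilon S$.
With $u=-h\|R\|$ we have
\[
\dot G_0=(1+\delta-\varepsilon)\bigl(\|\dot R\|^2+\ip R{\nabla U}\bigr)
+\varepsilon(T+h)+\dot\varepsilon\ip S{\dot S}.
\]
By~\eqref{eq:in} and~\eqref{eq:eps},
\[
|\dot\varepsilon\ip S{\dot S}|\le L|u\varepsilon'|\,\|\dot R\|\,\|\dot S\|
\le\frac\delta4\|\dot R\|^2+\frac\varepsilon2T,\qquad
\varepsilon h=-\frac{u\varepsilon}{\|R\|}\ge-\frac{\delta\kappa}{2\|R\|}.
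\]
Therefore
\begin{equation}\label{eq:G2}
\dot G_0\ge\frac\delta2\|\dot R\|^2+\frac\varepsilon2T+\frac{\delta\kappa}{2\|R\|}.
\end{equation}

These inequalities have two consequences. First, $\dot G_0/(1+T)$ has a positive lower bound
locally uniformly in $(q,h)\in(Q\setminus\{0\})\times\R$. Second, $\int\dot G_0\,dt$ diverges
in both time directions along each orbit. To see this, put $\rho=\|q\|$ for $h\ge0$ and
$\rho=\|R\|$ for $h<0$. Then $\dot G_0$ is at least a positive multiple of
$\dot\rho^2+1/\rho$. If $\int\dot\rho^2dt$ converges, then $\rho=O(|t|^{1/2})$ and
$\int dt/\rho$ diverges. Here we used Lemma~\ref{lem:complete}.

Now we make the field analytic. Write the $y_j$-component of $X_0$ as $\xi_jy_j$ if $y_j$ is
attracting, and as $\xi_j$ otherwise. The complex-valued functions $\xi_j(q,h)$ are smooth,
because $\xi_j=\varepsilon_\nu$ near an attracting line $y_j=0$. Let $X$ have the same form
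with other coefficients $\tilde\xi_j$, and let $G=\ip X{\dot q}$. We have
\[
\dot G-\dot G_0=\ip{\partial_q(X-X_0)\dot q}{\dot q}+\ip{X-X_0}{\nabla U}.
\]
Locally in $(q,h)$, on the set $U\ge-h$, this is bounded by a constant times $1+T$ times the
$C^1$ size of the $\tilde\xi_j-\xi_j$. Indeed, this set avoids the repelling collisions, and
near an attracting line $y_j=0$ the factor $y_j$ reduces the singularity of $\nabla U$ to
$O(1/|y_j|)=O(1+T)$.

By the theorem of \citet[Lemma~6]{Wh34}, a smooth function on an open subset of a Euclidean
space can be approximated, together with its first derivatives, by a real-analytic function
within any prescribed positive continuous error. So we can choose analytic $\tilde\xi_j$ such
that $\ip Xq>0$ and $\dot G\ge\dot G_0/2$ everywhere. These conditions are convex in $X$ and
invariant under rotations. Averaging over the rotations, we make $X$ equivariant and keep
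them, as well as its form and analyticity.

The lift $\hat X$ has the $\hat y_j$-component $\tilde\xi_j\hat y_j/2$ for attracting $j$ and
$\tilde\xi_j$ otherwise, so it is analytic. The derivative $dG/d\tau=g\dot G$ is locally at
least a positive multiple of $g(1+T)$, so it is positive also at collisions. Finally,
$\int\dot G\,dt$ diverges in both directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:esc}]
By Lemma~\ref{lem:field}, $\Sigma=\{G=0\}$ is an analytic hypersurface of $\hat\cM$ which
every orbit crosses exactly once, transversally. So the projection $\hat\cM\to\Sigma$ along
the orbits is an analytic submersion.

Since $\ip Xq>0$ and spherical shells are compact, each integral curve of
$\hat X(\cdot,h)$ crosses the hypersurface $\|q\|=1$ of $\hat Q$ exactly once, transversally.
The lifted dilations identify this hypersurface with the round sphere $S^3\subset\C^2$. We
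obtain submersions $\pi_h\colon\hat Q\to S^3$, analytic also in $h$, whose fibres are the
integral curves of $\hat X$. They commute with the sign changes and with the lifted rotations.

At a point of $\Sigma$ the covector $\hat p$ annihilates $\hat X$. So $\hat p=\pi_h^*\eta$
for a unique covector $\eta$ at $\pi_h(\hat y)$. This defines an analytic map
$\Phi\colon\Sigma\to T^*S^3$. On $\Sigma_h=\Sigma\cap\{H=h\}$ it pulls the Liouville form back
to $\hat p\,d\hat y$. The six-dimensional manifold $\Sigma_h$ is symplectic, being transversal
to the flow in an energy level. Hence $\Phi|_{\Sigma_h}$ is a local symplectomorphism.

Let $\Psi\colon\hat\cM\to T^*S^3$ be the projection on $\Sigma$ followed by $\Phi$. Then
$(H,\Psi)$ is a submersion, constant on the orbits. On each energy level $\Psi$ pulls the
symplectic form back to the restriction of the symplectic form. If an analytic function $f$
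on $T^*S^3$ is invariant under the sign changes, then $f\circ\Psi$ descends to an analytic
first integral on $\cM$. Its Hamiltonian vector field is tangent to the energy levels and
projects to that of $f$. Consequently
\[
\{f_1\circ\Psi,f_2\circ\Psi\}=\{f_1,f_2\}\circ\Psi .
\]

Let $J_j$ be the momentum on $T^*S^3$ of the rotations of $\hat y_j$. The functions $J_1$,
$J_2$, $|\eta|^2$ are independent, commute, and are invariant under the sign changes. By the
equivariance of $\pi_h$ we have $C=(b_1J_1+b_2J_2)\circ\Psi$, where $b_j=1/2$ for attracting
$j$ and $b_j=1$ otherwise. So we can take $F_1=J_1\circ\Psi$ and $F_2=|\eta|^2\circ\Psi$.
Finally, six of the squares of the real coordinates of $T^*S^3\subset\C^2\times\C^2$ are
independent. Composed with $\Psi$, and together with $H$, they give seven independent first
integrals.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:one}}

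It remains to check the hypotheses of Theorems~\ref{thm:cc} and~\ref{thm:esc}. In this
section $x=|r_1-r_2|$, $y=|r_1-r_3|$, $z=|r_2-r_3|$ and $M=m_1+m_2+m_3$. By \emph{the arc} we
mean the set of unit vectors in $Q_\R$ with $r_2<r_1<r_3$. On the arc $z=x+y$, and for
$a,b>0$
\begin{equation}\label{eq:CS}
\frac{a^2}x+\frac{b^2}y\ge\frac{(a+b)^2}z,\qquad\text{with equality when }x/a=y/b .
\end{equation}
On $Q_\R$ we have the identity $\|q\|^2=\sum_{i<j}m_im_j(r_i-r_j)^2/M$. The first lemma is a
charged three-body analogue of Conley's inequality, see \citet{Pa87}.

\begin{lemma}\label{lem:A}
Let at least two pairs be attracting and $\sigma\ge0$. Then there is a collinear central
configuration with $\sgn\mu=\sgn\sigma$ and $\Lambda>\mu$.
\end{lemma}

\begin{proof}
Number the bodies so that $\gamma_{23}/(m_2m_3)$ is the smallest of the three ratios
$\gamma_{ij}/(m_im_j)$. Then $\gamma_{12}=a^2$ and $\gamma_{13}=b^2$ with $a,b>0$. At both
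ends of the arc $U\to+\infty$, so $U$ attains its minimum at a central configuration $d$.
By~\eqref{eq:CS}, $\mu=U(d)$ is positive for $\sigma>0$ and zero for $\sigma=0$.

Put $\nu_i=m_id_i'$. Since $\sum\nu_i=0$, for $q\in Q_\R$ we have
\[
\ip{(\bL-\mu)q}q=(\Lambda-\mu)\Bigl(\sum_i\nu_ir_i\Bigr)^2
=-(\Lambda-\mu)\sum_{i<j}\nu_i\nu_j(r_i-r_j)^2 .
\]
Comparing the coefficients with~\eqref{eq:L} we obtain
\[
\frac{\gamma_{ij}}{m_im_j|d_i-d_j|^3}-\frac\mu M=-(\Lambda-\mu)\,d_i'd_j' .
\]
By our numbering and because $z>x$, the left-hand side is smaller for the pair $\{2,3\}$ than
for $\{1,2\}$. From $\sum\nu_i=\sum\nu_id_i=0$ it follows that $(\nu_1,\nu_2,\nu_3)$ is
proportional to $(d_2-d_3,\,d_3-d_1,\,d_1-d_2)$. So $d_2'd_3'>0>d_1'd_2'$, and hence
$\Lambda>\mu$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $\gamma_{12}=a^2$, $\gamma_{13}=b^2$ and $\gamma_{23}=-c^2$, where $a,b>0$ and $c>a+b$.
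Then (E) holds for all masses.
\end{lemma}

\begin{proof}
If $x=at$ and $y=bt$, then $z\le(a+b)t$, and so
\[
U\le\frac{(a+b)^2-c^2}{(a+b)t}<0 .
\]
Thus $\{U\ge0\}$ splits into two closed cones: $K_{12}$, on which $x/a<y/b$, and $K_{13}$, on
which $x/a>y/b$. By symmetry it is enough to consider $K_{12}$.

There $z\le x+y<(a+b)y/b<cy/b$, so $b/y<c/z$. From $U\geq0$ we get
$a^2/x\ge c^2/z-b^2/y>c(c-b)/z$. Put $\beta=b/c$. As $a<c-b$, we have $x<(1-\beta)z$ and
$y>\beta z$. Therefore
\[
(r_3-r_1)\cdot(r_3-r_2)=\tfrac12(y^2+z^2-x^2)>\beta z^2 .
\]
The force on the third body is $\mathcal F_3=c^2(r_3-r_2)/z^3-b^2(r_3-r_1)/y^3$. Hence
\[
(r_3-r_1)\cdot\mathcal F_3>b\Bigl(\frac cz-\frac by\Bigr)>0,\qquad
(r_3-r_2)\cdot\mathcal F_3\ge z\Bigl(\frac{c^2}{z^2}-\frac{b^2}{y^2}\Bigr)>0 .
\]
Expression~\eqref{eq:force} is a convex combination of these two quantities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
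If no pair is attracting, then $\sigma<0$, the set $\{U\ge0\}$ is empty, and
Theorem~\ref{thm:esc} applies. Let at least two pairs be attracting. For $\sigma\ge0$ we use
Lemma~\ref{lem:A} and Theorem~\ref{thm:cc}; notice that $\lambda>1$ when $\sigma>0$. For
$\sigma<0$ we use Lemma~\ref{lem:B} and Theorem~\ref{thm:esc}.
\end{proof}

Corollary~\ref{cor:coulomb} follows on dividing $\sigma$ by $|e_1e_2e_3|^{1/2}$.

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
The complex phase space has additional coordinates $\rho_{ij}\ne0$, whose squares are the
complexified squared distances, and on it $U=\sum\gamma_{ij}/\rho_{ij}$. It is connected,
since these three quadratic forms have no common factors and are not squares. Consider its
real points with $\rho_{ij}=|r_i-r_j|$ if $\gamma_{ij}\ge0$ and $\rho_{ij}=-|r_i-r_j|$
otherwise. They form the real phase space of the problem with the constants $|\gamma_{ij}|$,
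to which item 1 of Theorem~\ref{thm:main} applies. A complex meromorphic first integral $F$
restricts to a real-meromorphic one. So $dF\wedge dH\wedge dC$ vanishes on this real form,
and therefore identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\gamma_{23}=c^2$, $\gamma_{12}=-a^2$ and $\gamma_{13}=-b^2$, where $c>0$ and $a,b\ge0$.

(a) On the set $U\ge0$, H\"older's inequality and the assumption give
\[
\frac{c^2}z\ge\frac{a^2}x+\frac{b^2}y\ge\frac{(a^{4/3}+b^{4/3})^{3/2}}{\sqrt{x^2+y^2}}
\ge\frac{c^2}{\sqrt{x^2+y^2}},
\]
where terms with a zero coefficient are omitted. So $(r_1-r_2)\cdot(r_1-r_3)\ge0$. It follows
that $(r_1-r_2)\cdot\mathcal F_1\ge a^2/x$ and $(r_1-r_3)\cdot\mathcal F_1\ge b^2/y$. Thus
(E) holds with the single cone $\{U\ge0\}$.

(b) Now $a,b>0$, and $U\to-\infty$ at both ends of the arc. Let $d$ be a point where $U$
attains its maximum. By~\eqref{eq:CS}, $\mu=0$ if $\sigma=0$, and then Theorem~\ref{thm:cc}
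applies. If $\sigma>0$, then $\mu>0$. By~\eqref{eq:exp},
$U(d\cos t+d'\sin t)=\mu+(\mu/2+\Lambda)t^2+O(t^3)$, so $1+2\lambda\le0$. It remains to
exclude equality for almost all masses.

The point $\mu^{1/3}d$ is critical for the function $W=U+\|q\|^2/2$ on $Q_\R$.
By~\eqref{eq:exp}, the Hessian there has the eigenvalues $3$ and $1+2\lambda$. In the
coordinates $x,y>0$ we have $\|q\|^2=\mu_{12}x^2+\mu_{13}y^2+\mu_{23}(x+y)^2$, where
$\mu_{ij}=m_im_j/M$. The map from the masses to the $\mu_{ij}$ is a diffeomorphism of the
positive octant. Its inverse is $m_k=(\mu_{12}\mu_{13}+\mu_{12}\mu_{23}+\mu_{13}\mu_{23})/\mu_{ij}$
for $\{i,j,k\}=\{1,2,3\}$. The derivatives of $(W_x,W_y)$ with respect to $\mu_{12}$ and
$\mu_{13}$ are $(x,0)$ and $(0,y)$. By the parametric transversality theorem, for almost all
masses all critical points of $W$ with $x,y>0$ are non-degenerate. For these masses
$1+2\lambda<0$, and Theorem~\ref{thm:cc} applies.
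\end{proof}

The restriction on the signs in Theorem~\ref{thm:main} cannot simply be removed. Take $b=0$
and $c>a>0$ in the last proof, so that $\sigma>0$. On $\{U\ge0\}$ we have $x\ge a^2z/c^2$,
and expression~\eqref{eq:force} is at least $a^2\bigl(x-m_3z/(m_2+m_3)\bigr)/x^2$. Hence the
system is real-analytically integrable whenever $m_3/(m_2+m_3)<a^2/c^2$.

Several questions remain open. For one attracting and two repelling pairs we do not know
whether the system is integrable in the whole range $\sigma<0$, or what happens for the
exceptional masses in Theorem~\ref{thm:one}(b). For $\sigma=0$ we have not excluded a single
additional first integral. Finally, Lemma~\ref{lem:pos} uses parabolic orbits, so it says
nothing about first integrals defined only for negative energy.

\begin{thebibliography}{99}
\bibitem[Aarseth and Zare(1974)]{AZ74} S.~J. Aarseth and K.~Zare. A regularization of the
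three-body problem. \emph{Celestial Mech.}, 10:185--205, 1974.
\bibitem[Audin(2003)]{Au03} M.~Audin. Exemples de hamiltoniens non int\'egrables en
m\'ecanique analytique r\'eelle. \emph{Ann. Fac. Sci. Toulouse Math. (6)}, 12:1--23, 2003.
\bibitem[Borel(1991)]{Bo91} A.~Borel. \emph{Linear Algebraic Groups}. Springer, 2nd edition,
1991.
\bibitem[Combot(2013)]{Co13} T.~Combot. A note on algebraic potentials and Morales--Ramis
theory. \emph{Celestial Mech. Dynam. Astronom.}, 115:397--404, 2013.
\bibitem[Combot(2016)]{Co16} T.~Combot. Integrability and non integrability of some $n$ body
problems. In \emph{Recent Advances in Celestial and Space Mechanics}, pages 1--30. Springer,
2016.
\bibitem[F\'ejoz et~al.(2021)]{FKM21} J.~F\'ejoz, A.~Knauf, and R.~Montgomery. Classical
$n$-body scattering with long-range potentials. arXiv:2103.13717, 2021.
\bibitem[Fusco and Oliva(1997)]{FO97} G.~Fusco and W.~M. Oliva. Integrability of a system of
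$N$ electrons subjected to Coulombian interactions. \emph{J. Differential Equations},
135:16--40, 1997.
\bibitem[Hu and Zhou(2026)]{HZ26} X.~Hu and Q.~Zhou. Static equilibrium of the charged
$N$-body problem. arXiv:2609.12817, 2026.
\bibitem[Knauf and Taimanov(2005)]{KT05} A.~Knauf and I.~A. Taimanov. On the integrability of
the $n$-centre problem. \emph{Math. Ann.}, 331:631--649, 2005.
\bibitem[Maciejewski et~al.(2025)]{MPC25} A.~J. Maciejewski, M.~Przybylska, and T.~Combot.
Non-integrability of the $n$-body problem. \emph{J. Eur. Math. Soc.}, 2025.
doi:10.4171/JEMS/1717.
\bibitem[Pacella(1987)]{Pa87} F.~Pacella. Central configurations of the $N$-body problem via
equivariant Morse theory. \emph{Arch. Rational Mech. Anal.}, 97:59--74, 1987.
\bibitem[Perez-Chavela et~al.(1996)]{PSSY96} E.~Perez-Chavela, D.~G. Saari, A.~Susin, and
Z.~Yan. Central configurations in the charged three body problem. \emph{Contemp. Math.},
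198:137--153, 1996.
\bibitem[Przybylska and Maciejewski(2025)]{PM25} M.~Przybylska and A.~J. Maciejewski.
Non-integrability of charged three-body problem. \emph{Celestial Mech. Dynam. Astronom.},
2025. doi:10.1007/s10569-025-10237-3; arXiv:2504.17302.
\bibitem[Shibayama(2013)]{Sh13} M.~Shibayama. Non-integrability criterion for homogeneous
Hamiltonian systems via blowing-up technique of singularities. arXiv:1307.4509, 2013.
\bibitem[Tsygvintsev(2001)]{Ts01} A.~Tsygvintsev. The meromorphic non-integrability of the
three-body problem. \emph{J. Reine Angew. Math.}, 537:127--149, 2001.
\bibitem[Whitney(1934)]{Wh34} H.~Whitney. Analytic extensions of differentiable functions
defined in closed sets. \emph{Trans. Amer. Math. Soc.}, 36:63--89, 1934.
\bibitem[Ziglin(1982)]{Zi82} S.~L. Ziglin. Branching of solutions and nonexistence of first
integrals in Hamiltonian mechanics. I. \emph{Funct. Anal. Appl.}, 16:181--189, 1982.
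\bibitem[Ziglin(1997)]{Zi97} S.~L. Ziglin. The absence of an additional real-analytic first
integral in some problems of dynamics. \emph{Funct. Anal. Appl.}, 31:3--9, 1997.
\end{thebibliography}

\end{document}
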